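\documentclass[11pt]{article}

\usepackage{amssymb, amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\codim}{\operatorname{codim}}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{exmp}[prop]{Example}

\newenvironment{proof}{
\trivlist \item[\hskip \labelsep\mbox{\it Proof:
}]}{\hfill\mbox{$\square$}
\endtrivlist}

\title{The maximal degree of the solution set\\ of a sparse polynomial system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the largest degree of an affine variety defined by
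polynomials in $n$ variables whose supports lie in prescribed sets.
For any number of equations, we prove that it lies between an explicit
mixed volume and $(1+\ee)^n$ times that mixed volume. For the
solutions in the torus, counted with multiplicities, the factor is
$\ee^n$, and for the components of codimension $k$ it is $\ee^{k+1}$,
whatever the number of variables. We show that the base $\ee$ in these
two estimates is optimal. For square systems, we also obtain a bound
which never exceeds the one of Herrero, Jeronimo and Sabia and, unlike
theirs, is always within a factor depending only on $n$ of the true
maximum.
\end{abstract}

\section{Introduction}

The question considered in this paper is how large the degree of the
solution set of a polynomial system can be, when all we know is which
monomials may occur in each equation.

For $n$ equations in $n$ variables, the work of Bernstein
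(\cite{Ber75}) and Kushnirenko (\cite{Kus76}) answers it as far as
isolated solutions in $(\C^*)^n$ are concerned: their maximal number
is the mixed volume of the supports. Components of all dimensions in
$\C^n$ were taken into account by Krick, Pardo and Sombra
(\cite{KPS01}), whose bound depends on the union of the supports.
Herrero, Jeronimo and Sabia (\cite[Theorem 16]{HJS13}) sharpened it
for a square system $\ff=(f_1,\dots,f_n)$ with supports
$\cA_1,\dots,\cA_n$:
\begin{equation}\label{eq:HJS}
\deg V(\ff)\le MV_n(\cA_1\cup\Delta,\dots,\cA_n\cup\Delta),
\qquad \Delta=\{0,e_1,\dots,e_n\}.
\end{equation}
This is still the estimate used in recent work on equidimensional
decomposition (see \cite{HJS25}), and we know of no better general
one.

The bound (\ref{eq:HJS}) has two limitations. First, even for fixed
$n$, it may exceed the largest possible degree by an arbitrarily large
factor (see Example \ref{ex:square}). Second, it does not cover
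overdetermined systems. These are usually replaced by generic linear
combinations of their equations (see \cite{HJS18, HJS25}), which
brings back unions of supports and may cost a factor
$n^{n/2-o(n)}$, even when all the supports contain the origin (see
Example \ref{ex:over}).

Here we remove both limitations. Let $\cA=(\cA_1,\dots,\cA_s)$ be
nonempty finite subsets of $(\Z_{\ge0})^n$, with $s$ arbitrary. Let
$\delta(\cA)$ be the maximum of $\deg V(\ff)$ over all systems
$\ff=(f_1,\dots,f_s)$ such that the support of $f_j$ is contained in
$\cA_j$; any coefficient is allowed to vanish. Set
$$M_k(\cA)=\max_{\#S=k} MV_n\big((\cA_j)_{j\in S},\Delta^{(n-k)}\big),
\qquad M(\cA)=\max_{0\le k\le\min\{n,s\}}M_k(\cA),$$
where $S\subset\{1,\dots,s\}$ and $\Delta^{(n-k)}$ stands for $n-k$
copies of $\Delta$. No support is enlarged in these definitions. Our
first result is the following (see Theorem \ref{thm:affine}):

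\bigskip
\noindent\textbf{Theorem.} \emph{For every $n$, $s$ and $\cA$,
$$M(\cA)\le\delta(\cA)\le(1+\ee)^n\,M(\cA),$$
where $\ee=2.718\ldots$ is the base of the natural logarithm.}
\bigskip

We deduce it from a more precise statement about the torus. There,
$M(\cA)$ is the largest degree of the solution set of a \emph{generic
subsystem}, and the ideal extension of Bernstein's theorem would say
that no system exceeds this value. This is false, by a factor
exponential in $n$, already for square systems (see Example
\ref{ex:104}). When multiplicities are counted, we determine the exact
exponential rate of the failure (see Theorem \ref{thm:torus} and
Proposition \ref{prop:optimal}):

\bigskip
\noindent\textbf{Theorem.} \emph{Let $\ff$ be a system with supports
contained in $\cA$, and let $D_k(\ff)$ be the sum of the degrees of
the irreducible components of codimension $k$ of its solution set in
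$(\C^*)^n$, counted with their Hilbert--Samuel multiplicities. Then
$$D_k(\ff)\le \ee^{k+1}M_k(\cA)\qquad\hbox{and}\qquad
\sum_k D_k(\ff)\le \ee^n M(\cA).$$
For no $c<\ee$ can these factors be replaced by $O(c^k)$ or $O(c^n)$,
respectively.}
\bigskip

The difficulty is that different components may be cut out by
different subsystems, and the number of subsystems is unbounded. We
overcome it by attaching to every convex body $K$ a numerical
invariant of subvarieties of the torus which satisfies a B\'ezout
inequality (Proposition \ref{prop:bezout}). For generic systems, the
resulting inequality is a particular case of the mixed volume
inequalities of Huh, Micha{\l}ek, Wang and Xiao (\cite{HMWX26}; see
also \cite{Xiao19}). Those concern complete intersections, whereas we
need arbitrary subvarieties, and our proof is different: it uses the
principal partition (see \cite{Fuj09}) of the matroid of monomials
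restricted to a subvariety. We then choose $K$ with the help of
Gurvits' inequality for mixed volumes (\cite{Gur09}).

Finally, for $s\le n$, we describe a class of supports for which
generic systems do have maximal degree. This gives a bound for square
systems which is never larger than (\ref{eq:HJS}) and is always at
most $4^n\delta(\cA)$ (see Theorem \ref{thm:thick}).

\bigskip

The contents are arranged as follows. Section \ref{sec:prelim} fixes
notation and states the results from convex geometry that we use.
Section \ref{sec:torus} deals with solutions in the torus: we state
the bounds in Subsection \ref{sec:statement}, prove them in
Subsections \ref{sec:bezout} and \ref{sec:choice}, and show their
optimality in Subsection \ref{sec:optimal}. Section \ref{sec:affine}
deals with the affine space, first for any number of equations
(Subsection \ref{sec:any}) and then for at most $n$ equations
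(Subsection \ref{sec:thick}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

We write $\T=(\C^*)^n$. The degree of a variety is the sum of the
degrees of all its irreducible components (see \cite{Hei83}), and the
degree of a subvariety of $\T$ is that of its closure in $\C^n$.

A system $\ff=(f_1,\dots,f_s)$ has \emph{supports in} $\cA$ if
$f_j=\sum_{a\in\cA_j}c_{j,a}X^a$ with $c_{j,a}\in\C$. Its zero sets in
$\C^n$ and in $\T$ are denoted by $V(\ff)$ and $V^*(\ff)$. For an
irreducible component $W$ of $V^*(\ff)$, let $\mu(W)\ge1$ be the
Hilbert--Samuel multiplicity of the ideal generated by $\ff$ in the
local ring $\mathcal O_{\T,W}$. We set
$$D_k(\ff)=\sum_{\codim W=k}\mu(W)\deg W.$$
Thus $\deg V^*(\ff)\le\sum_kD_k(\ff)$, and $D_k(\ff)=0$ for
$k>\min\{n,s\}$.

The mixed volume $MV_n(P_1,\dots,P_n)$ of compact convex sets in
$\R^n$ is the coefficient of $z_1\cdots z_n$ in the polynomial
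$\vol(z_1P_1+\dots+z_nP_n)$. In a mixed volume, a finite set stands
for its convex hull. For $S\subset\{1,\dots,s\}$ with $\#S\le n$, we
write $\cA_S=(\cA_j)_{j\in S}$, and similarly for other families, and
$$M_S=MV_n(\cA_S,\Delta^{(n-\#S)}).$$
In particular, $M_\emptyset=1$. By Bernstein's theorem (see
\cite[Lemma 1]{HJS13}), if $f_j$ is generic for $j\in S$ and $f_j=0$
for $j\notin S$, then $V^*(\ff)$ is empty or of pure codimension
$\#S$, and
\begin{equation}\label{eq:generic}
\deg V^*(\ff)=M_S.
\end{equation}

We set $\gamma_i=i^i/i!$, with $\gamma_0=1$. Note that
$1\le\gamma_{i+1}/\gamma_i\le\ee$. We also use the Stirling bound
$i!\le\ee\sqrt i\,(i/\ee)^i$ for $i\ge1$.

\subsection{Convex bodies}\label{sec:convex}

A \emph{convex body} is a compact convex set with nonempty interior.
For a convex body $K$ and a compact convex set $P$ in $\R^n$, let
$$\sigma_K(P)=\frac{MV_n(P,K^{(n-1)})}{(n-1)!\,\vol(K)}
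=\frac{d}{dz}\Big|_{z=0^+}\log\vol(K+zP).$$
This number is continuous in $K$, Minkowski linear and monotone in
$P$, and positive if $P$ is a convex body. Moreover, $\sigma_K(K)=n$.

We need three known results. The first one is McMullen's theorem
(\cite{McM77}): for lattice polytopes $K$ and $P$, the number of
lattice points in $\lambda K+\nu P$ is a polynomial of degree at most
$n$ in $\lambda,\nu\in\Z_{\ge0}$, whose homogeneous part of degree $n$
is $\vol(\lambda K+\nu P)$. Write $[Q]=Q\cap\Z^n$. If $\dim K=n$ and
$c\in\Z_{\ge0}$ is fixed, it follows that, as $\lambda\to\infty$,
\begin{equation}\label{eq:count}
\frac{\#[(\lambda+c)K+P]-\#[(\lambda+c)K]}{\#[\lambda K]}
=\frac{\sigma_K(P)+o(1)}{\lambda}.
\end{equation}

The second one is Gurvits' inequality (\cite{Gur09}): for compact
convex sets $C_1,\dots,C_N\subset\R^N$,
\begin{equation}\label{eq:gurvits}
\inf_{z_1,\dots,z_N>0}\frac{\vol(z_1C_1+\dots+z_NC_N)}{z_1\cdots z_N}
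\le\gamma_N\,MV_N(C_1,\dots,C_N).
\end{equation}

The third one is the construction of Newton--Okounkov bodies (see
\cite{KK12, LM09}). Let $W\subset\T$ be irreducible of dimension
$d\ge1$, and let $L_N\subset\C[W]$ be the space of restrictions of
polynomials of degree at most $N$. There exist a valuation
$v:\C(W)^*\to\Z^d$ and a convex body $\Omega\subset\R^d$ of volume
$\deg(W)/d!$ with the following properties, where $v(U)$ means
$v(U\setminus\{0\})$:
\begin{itemize}\itemsep=0pt
\item $\#v(U)=\dim U$ for every finite dimensional subspace
$U\subset\C(W)$;
\item if $\Omega'$ is a compact convex subset of the interior of
$\Omega$, then $N\Omega'\cap\Z^d\subset v(L_N)$ for all large $N$
(\cite[Theorem 1.6]{KK12}).
\end{itemize}

\section{Solutions in the torus}\label{sec:torus}

\subsection{Comparison with generic subsystems}\label{sec:statement}

In \cite[Example 15]{HJS13} a special system defines a variety of
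larger degree than a generic system with the same supports. Our first
example shows that a special system can even exceed every generic
\emph{subsystem}. It exploits the fact that the Pl\"ucker-type
inequalities for mixed areas (\cite{AS23}) fail for mixed volumes of
the form $MV_4(\,\cdot\,,\cdot\,,C,C)$ (see \cite{HHMWW25}).

\begin{exmp}\label{ex:104}{\rm
Let $n=s=4$ and
$$f_1=(X_3-c)\,a(X_1),\qquad f_2=(X_3-c)\,b(X_2),$$
where $c$ is a generic constant and $a,b$ are generic cubics. Let
$f_3,f_4$ be generic linear combinations of
$$1,\quad X_1^4,\quad X_2^4,\quad X_1^4X_2^4,\quad X_3^4,\quad
X_4,\quad X_3^4X_4.$$
Let $\cA$ be the family of supports, $C=\conv(\cA_3)$ and
$u_i=[0,e_i]$. The Newton polytopes of $f_1$ and $f_2$ are $3u_1+u_3$
and $3u_2+u_3$. Writing mixed volumes as products and projecting along
the segments involved, we get
$$u_1u_2C^2=8,\qquad u_1u_2C\Delta=5,\qquad u_3C^2\Delta=32,$$
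$$u_iu_3C^2=u_iu_3C\Delta=4,\qquad u_iC^2\Delta=20\qquad(i=1,2).$$
Hence
$$M_{\{1,2,3,4\}}=96,\qquad M_{\{1,3,4\}}=M_{\{2,3,4\}}=92,\qquad
M_{\{1,2,3\}}=M_{\{1,2,4\}}=69.$$
For $\#S\le2$, B\'ezout's theorem gives $M_S\le64$. So $M(\cA)=96$.
However, $V^*(\ff)$ is the disjoint union of the curve
$V^*(X_3-c,f_3,f_4)$, of degree $32$, and the $9\cdot8=72$ points of
$V^*(a,b,f_3,f_4)$. Thus $\deg V^*(\ff)=104$.

Degrees are multiplicative under products of varieties. Taking copies
of this system in disjoint sets of variables and using
(\ref{eq:generic}), for every multiple $n$ of $4$ we obtain a square
system with $\deg V^*(\ff)=(13/12)^{n/4}M(\cA)$.}
\end{exmp}

So an exponential factor cannot be avoided. The main result of this
section says that it is also enough, for any number of equations.

\begin{thm}\label{thm:torus}
Let $\ff=(f_1,\dots,f_s)$ be a system in $n$ variables with supports
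in $\cA$. Then:
\begin{enumerate}\itemsep=0pt
\item[{\rm(a)}] $D_k(\ff)\le\ee^{k+1}M_k(\cA)$ for every
$0\le k\le\min\{n,s\}$;
\item[{\rm(b)}] $\sum_kD_k(\ff)\le\sum_k\gamma_{n-k}D_k(\ff)\le
\ee^nM(\cA)$.
\end{enumerate}
\end{thm}

The proof occupies the next two subsections.

\subsection{A B\'ezout inequality relative to a convex body}
\label{sec:bezout}

Let $Y\subset\T$ be an irreducible variety. For a finite set
$A\subset\Z^n$, let $\langle A\rangle\subset\C[Y]$ be the span of the
monomials $X^a$, $a\in A$, and let $\rho_Y(A)=\dim\langle A\rangle$.
Recall that monomials are units of $\C[Y]$.

Given a nonempty finite set $E\subset\Z^n$, a real number $t>0$ and a
finite dimensional subspace $U\subset\C[Y]$, we define
$$\psi_{E,t}(U)=\#\{a\in E\mid X^a\in U\}-t\dim U.$$
If $U$ is not spanned by the monomials $X^a$, $a\in E$, that it
contains, passing to their span increases $\psi_{E,t}$. So the maximum
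of $\psi_{E,t}$ is attained, and every maximizer is one of the
finitely many spaces $\langle A\rangle$, $A\subset E$. Let $U_t(E)$ be
a maximizer of largest dimension.

The next two lemmas are standard facts on principal partitions and
lexicographically optimal bases (see \cite{Fuj80, Fuj09}), together
with the invariance of our setting under translations. We prove them
in the form we need.

\begin{lem}\label{lem:monotone}
The space $U_t(E)$ is unique. If $b\in\Z^n$, $E'+b\subset E$ and
$t'\ge t$, then $X^bU_{t'}(E')\subset U_t(E)$.
\end{lem}

\begin{proof}
Since $\psi_{E'+b,t'}(X^bU)=\psi_{E',t'}(U)$ for every $U$, we may
assume $b=0$. Let $U=U_t(E)$ and let $U'$ be any maximizer of
$\psi_{E',t'}$. Then
\begin{align*}
\psi_{E,t}(U+U')-\psi_{E,t}(U)
&\ge\#\{a\in E'\mid X^a\in U'\setminus U\}-t'\dim\big(U'/(U\cap U')\big)\\
&=\psi_{E',t'}(U')-\psi_{E',t'}(U\cap U')\ge0.
\end{align*}
So $U+U'$ maximizes $\psi_{E,t}$, and the choice of $U$ gives
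$U'\subset U$. Uniqueness is the case $E'=E$, $t'=t$.
\end{proof}

We have $U_t(E)=0$ for $t>\#E$, and $U_t(E)=\langle E\rangle$ for
$t<1$. By Lemma \ref{lem:monotone} and the continuity of $\psi_{E,t}$
in $t$, there are numbers $t_1>\dots>t_r>t_{r+1}=0$ and spaces
$$0=U^0\subsetneq U^1\subsetneq\dots\subsetneq U^r=\langle E\rangle$$
such that $U_t(E)=0$ for $t>t_1$, $U_t(E)=U^i$ for
$t_{i+1}<t\le t_i$, and both $U^{i-1}$ and $U^i$ maximize
$\psi_{E,t_i}$. The sets
$E_i=\{a\in E\mid X^a\in U^i\setminus U^{i-1}\}$ form a partition of
$E$, and the last property gives
\begin{equation}\label{eq:jumps}
\#E_i=t_i\,(\dim U^i-\dim U^{i-1}).
\end{equation}
We set $F_Y(a)=t_i$ for $a\in E_i$. Thus, for $a\in E$, we have
$X^a\in U_t(E)$ if and only if $F_Y(a)\ge t$.

\begin{lem}\label{lem:base}
With the previous notation,
$$\int_0^\infty\dim U_t(E)\,dt=\#E,\qquad\hbox{and}\qquad
\sum_{a\in A}\frac1{F_Y(a)}\le\rho_Y(A)\quad\hbox{for every }A\subset E.$$
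\end{lem}

\begin{proof}
The identity is the sum of the equalities (\ref{eq:jumps}). For the
inequality, let $A_i=A\cap E_i$. As $U^{i-1}$ maximizes
$\psi_{E,t_i}$, comparing it with $U^{i-1}+\langle A_i\rangle$ gives
$$\frac{\#A_i}{t_i}\le\dim\frac{U^{i-1}+\langle A_i\rangle}{U^{i-1}}
\le\dim\frac{\langle A\rangle\cap U^i}{\langle A\rangle\cap U^{i-1}}.$$
It suffices to add these inequalities over $i$.
\end{proof}

Now fix a lattice polytope $K\subset\R^n$ with the origin in its
interior. The invariant that will play the role of the degree is
$\Phi(Y)\in[0,\infty]$, defined by
$$\Phi_E(Y)=\Big(\prod_{a\in E}F_Y(a)\Big)^{-1/\#E},\qquad
\Phi(Y)=\liminf_{\lambda\to\infty}\lambda^{\codim Y}\,
\Phi_{[\lambda K]}(Y),$$
where $\lambda$ runs over the positive integers. For $Y=\T$ the
monomials are linearly independent, so $F_\T=1$ and $\Phi(\T)=1$.

The key property of $\Phi$ is its behavior under intersection with a
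hypersurface.

\begin{lem}\label{lem:cut}
Let $f$ be a polynomial not vanishing identically on $Y$, whose
support lies in a convex body $P$. Let $Y_1,\dots,Y_q$ be the
irreducible components of $Y\cap V^*(f)$, and let $m_i$ be the length
of $\mathcal O_{Y,Y_i}/(f)$. Then
$$\sum_{i=1}^q m_i\,\Phi(Y_i)\le\sigma_K(P)\,\Phi(Y).$$
\end{lem}

\begin{proof}
The $\C[\T]$-module $R=\C[Y]/(f)$ has a finite filtration
$0=R_0\subset R_1\subset\cdots$ with
$R_l/R_{l-1}\simeq\C[\T]/\mathfrak p_l$ for prime ideals
$\mathfrak p_l$. Localizing, we see that the ideal of $Y_i$ occurs
exactly $m_i$ times among them. Choose Laurent polynomials $h_l$ whose
classes lie in $R_l$ and generate $R_l/R_{l-1}$, and let $B$ be the
union of their supports. For a finite set $A\subset\Z^n$, the span in
$R$ of all the products $X^ah_l$, $a\in A$, inherits a filtration.
When $\mathfrak p_l$ is the ideal of $Y_i$, its $l$th quotient has
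dimension at least $\rho_{Y_i}(A)$. Therefore,
\begin{equation}\label{eq:filtration}
\sum_im_i\,\rho_{Y_i}(A)\le
\dim\big(\hbox{image of $\langle A+B\rangle$ in $R$}\big).
\end{equation}

Let $P_0\subset P$ be the Newton polytope of $f$, and fix
$c\in\Z_{\ge0}$ with $B\subset cK+P_0$. Consider
$$E=[\lambda K],\qquad E^-=[(\lambda+c)K],\qquad
E^+=[(\lambda+c)K+P_0],$$
and let $A_t=\{a\in E\mid F_Y(a)\ge t\}$. The functions $F_Y$ and
$F_{Y_i}$ are all taken with respect to $E$, and the spaces $U_t$
below lie in $\C[Y]$. Since $E+B\subset E^+$ and
$E^-+[P_0]\subset E^+$, Lemma \ref{lem:monotone} gives
$$\langle A_t+B\rangle\subset U_t(E^+)\qquad\hbox{and}\qquad
f\,U_t(E^-)\subset U_t(E^+).$$
Multiplication by $f$ is injective on $\C[Y]$, and $fU_t(E^-)$ maps to
zero in $R$. By Lemma \ref{lem:base} for the varieties $Y_i$ and by
(\ref{eq:filtration}),
$$\sum_im_i\sum_{a\in A_t}\frac1{F_{Y_i}(a)}\le
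\sum_im_i\,\rho_{Y_i}(A_t)\le\dim U_t(E^+)-\dim U_t(E^-).$$
Integrating over $t>0$ and using Lemma \ref{lem:base} again, we obtain
$$\sum_im_i\sum_{a\in E}\frac{F_Y(a)}{F_{Y_i}(a)}\le\#E^+-\#E^-.$$
By the inequality between the arithmetic and geometric means (AM--GM),
the inner sum is at least $\#E\cdot\Phi_E(Y_i)/\Phi_E(Y)$. Then
(\ref{eq:count}) implies
$$\lambda\sum_im_i\,\Phi_E(Y_i)\le(\sigma_K(P)+o(1))\,\Phi_E(Y).$$
We conclude by multiplying by $\lambda^{\codim Y}$ and taking lower
limits.
\end{proof}

Next we compare $\Phi$ with the usual degree. The argument imitates
the classical derivation of the Sobolev inequality from the
isoperimetric one.

\begin{lem}\label{lem:degree}
For every irreducible variety $W\subset\T$ of dimension $d$,
$$\gamma_d\deg W\le\vol(K)\,\sigma_K(\Delta)^d\,\Phi(W).$$
\end{lem}

\begin{proof}
Let $E=[\lambda K]$. If $d=0$, then $\C[W]=\C$ and $F_W=\#E$, so
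$\Phi(W)=1/\vol(K)$ and equality holds.

Let $d\ge1$, take $v$, $\Omega$ and $L_N$ as in Subsection
\ref{sec:convex}, and fix $0<c<\deg(W)/d!$. Choose a convex body
$\Omega_1$ of volume $c$ and a convex body $\Omega_2$ such that
$\Omega_1$ lies in the interior of $\Omega_2$, and $\Omega_2$ in the
interior of $\Omega$. Fix $N$ so large that
$N\Omega_1+[-1,1]^d\subset N\Omega_2$ and
$N\Omega_2\cap\Z^d\subset v(L_N)$. With $C=[0,1)^d$, taking integer
parts shows that $N\Omega_1+C\subset v(L_N)+C$. For a nonzero finite
dimensional space $U\subset\C[W]$, let $UL_N$ be the span of the
products. We have $v(UL_N)\supset v(U)+v(L_N)$, so the
Brunn--Minkowski inequality gives
\begin{align*}
\dim(UL_N)&\ge\vol\big(v(U)+v(L_N)+C\big)\ge
\vol\big(v(U)+C+N\Omega_1\big)\\
&\ge\big((\dim U)^{1/d}+Nc^{1/d}\big)^d
\ge\dim U+dNc^{1/d}(\dim U)^{1-1/d}.
\end{align*}
Let $E^+=[\lambda K+N\conv(\Delta)]$. By Lemma \ref{lem:monotone},
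$U_t(E)L_N\subset U_t(E^+)$. Set
$$J=\int_0^{t_1}(\dim U_t(E))^{1-1/d}\,dt.$$
Integrating the previous inequality, Lemma \ref{lem:base} yields
$dNc^{1/d}J\le\#E^+-\#E$. By (\ref{eq:count}),
\begin{equation}\label{eq:J}
\frac J{\#E}\le\frac{\sigma_K(\Delta)+o(1)}{\lambda\,d\,c^{1/d}}.
\end{equation}

We claim that $1/\Phi_E(W)\le\#E\,(J/\#E)^d$. For $d=1$ this holds
because $F_W\le t_1=J$. For $d\ge2$, let $p=d/(d-1)$ and let $\tau$ be
the vector in which each $t_i$ appears $\dim U^i-\dim U^{i-1}$ times.
It is the integral over $t>0$ of the indicator vectors of the sets
$\{l\mid\tau_l\ge t\}$, which have $\dim U_t(E)$ elements. So
$\|\tau\|_p\le J$ by the triangle inequality. By (\ref{eq:jumps}) we
have $\sum_l\tau_l=\#E$, and weighted AM--GM gives
$$\frac1{\Phi_E(W)}=\prod_l\tau_l^{\tau_l/\#E}\le
\Big(\sum_l\frac{\tau_l}{\#E}\,\tau_l^{1/(d-1)}\Big)^{d-1}
=\frac{\|\tau\|_p^d}{(\#E)^{d-1}}.$$
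This proves the claim.

As $\#E\sim\lambda^n\vol(K)$, the claim and (\ref{eq:J}) imply
$c\,d^d\le\vol(K)\,\sigma_K(\Delta)^d\,\Phi(W)$. Finally, we let $c$
tend to $\deg(W)/d!$.
\end{proof}

We now combine both lemmas, intersecting one irreducible component at
a time as in the usual proofs of the B\'ezout inequality.

\begin{prop}\label{prop:bezout}
Let $K,P_1,\dots,P_s$ be convex bodies in $\R^n$, and let
$\ff=(f_1,\dots,f_s)$ be such that the support of $f_j$ lies in $P_j$.
Set $\Sigma_k=\max_{\#S=k}\prod_{j\in S}\sigma_K(P_j)$. Then
$$\sum_{k=0}^{\min\{n,s\}}
\frac{\gamma_{n-k}\,D_k(\ff)}{\Sigma_k\,\sigma_K(\Delta)^{n-k}}
\le\vol(K).$$
\end{prop}

\begin{proof}
Both sides are continuous in $K$, invariant under its translations and
homogeneous of degree $n$ under its dilations. So we may assume that
$K$ is a lattice polytope with the origin in its interior.

Let $W$ run over the irreducible components of $V^*(\ff)$. For an
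irreducible variety $Y\subset\T$ containing $W$, let $\mu(W,Y)$ be the
Hilbert--Samuel multiplicity of the ideal generated by $\ff$ in
$\mathcal O_{Y,W}$. Set $\mu(W,Y)=0$ if $W\not\subset Y$. We prove the
following by induction on $\dim Y$: if $\#S=\codim Y$ and $f_j$
vanishes on $Y$ for every $j\in S$, then
\begin{equation}\label{eq:induction}
\sum_W\frac{\mu(W,Y)\,\Phi(W)}{\Sigma_{\codim W}}\le
\frac{\Phi(Y)}{\prod_{j\in S}\sigma_K(P_j)}.
\end{equation}

If $Y\subset V^*(\ff)$, the only component that can lie in $Y$ is $Y$
itself. In that case $\mu(Y,Y)=1$, so (\ref{eq:induction}) holds.

Otherwise, some $f_l$ does not vanish identically on $Y$, and
necessarily $l\notin S$. Let $Y_i$ and $m_i$ be as in Lemma
\ref{lem:cut} for $f=f_l$. We claim that
\begin{equation}\label{eq:mult}
\mu(W,Y)\le\sum_im_i\,\mu(W,Y_i).
\end{equation}
Indeed, assume $W\subset Y$, and let $\mathfrak a$ be the ideal
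generated by $\ff$ in $\mathcal O=\mathcal O_{Y,W}$. The kernel and
the cokernel of multiplication by $f_l$ on $\mathcal O/\mathfrak a^N$
have the same length, and the kernel contains
$\mathfrak a^{N-1}/\mathfrak a^N$. Letting $N\to\infty$, we see that
$\mu(W,Y)$ is at most the multiplicity of $\mathfrak a$ in the ring
$\mathcal O/(f_l)$. By the associativity formula
(\cite[Theorem 14.7]{Mat86}), this is the right hand side of
(\ref{eq:mult}).

Now (\ref{eq:induction}) follows from (\ref{eq:mult}), the inductive
assumption for each $Y_i$ with the set $S\cup\{l\}$, and Lemma
\ref{lem:cut}.

For $Y=\T$ and $S=\emptyset$, the right hand side of
(\ref{eq:induction}) equals $1$. Applying Lemma \ref{lem:degree} to
each $W$ finishes the proof.
\end{proof}

\subsection{The choice of the convex body}\label{sec:choice}

It remains to find a body $K$ for which Proposition \ref{prop:bezout}
is controlled by a single mixed volume. We replace the choice of a
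subset $S$ by a choice of fractional weights, in the spirit of the
relaxations for subdeterminant maximization in \cite{NS16, AO17}.

\begin{lem}\label{lem:choice}
Let $P_1,\dots,P_m,Q$ be convex bodies in $\R^n$, let
$1\le k\le\min\{m,n\}$ and $d=n-k$. Set
$\theta=\min\{\ee^n,\gamma_d\,\ee^{k+1}\}$. There is a convex body $K$
such that
$$\vol(K)\,\sigma_K(Q)^d\max_{\#S=k}\prod_{j\in S}\sigma_K(P_j)\le
\theta\,\max_{\#S=k}MV_n(P_S,Q^{(d)}).$$
\end{lem}

\begin{proof}
\emph{Step 1: construction of $K$.} Let
$H=\{x\in[0,1]^m\mid\sum_jx_j=k\}$ and
$\Lambda=\{y\in(\R_{\ge0})^{m+1}\mid y_0+\dots+y_m=1\}$. For
$y\in\Lambda$, let $K_y=y_0Q+\sum_{j\ge1}y_jP_j$. To
$(x,y)\in H\times\Lambda$ we associate the set of pairs
$(x',y')\in H\times\Lambda$ such that $x'$ maximizes
$\sum_jx'_j\log\sigma_{K_y}(P_j)$ on $H$ and $y'$ is proportional to
$$\big(d/\sigma_{K_y}(Q),\ x_1/\sigma_{K_y}(P_1),\ \dots,\
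x_m/\sigma_{K_y}(P_m)\big).$$
This correspondence has a closed graph and nonempty convex values. By
Kakutani's theorem, it has a fixed point $(x,y)$. Let $K=K_y$,
$\widehat P_j=P_j/\sigma_K(P_j)$ and $\widehat Q=Q/\sigma_K(Q)$. Then
\begin{equation}\label{eq:fixed}
K=d\,\widehat Q+\sum_jx_j\widehat P_j,\qquad
\sigma_K(\widehat Q)=\sigma_K(\widehat P_j)=1.
\end{equation}
Indeed, the first equality holds up to a positive factor, which is $1$
because $\sigma_K(K)=n=d+k$.

Call $S$ \emph{admissible} if $\#S=k$ and
$\{j\mid x_j=1\}\subset S\subset\{j\mid x_j>0\}$. The indicator vector
of such a set lies in the smallest face of $H$ containing $x$, so $S$
maximizes $\prod_{j\in S}\sigma_K(P_j)$. Hence it suffices to prove
that, whenever $x\in H$ and (\ref{eq:fixed}) holds,
\begin{equation}\label{eq:goal}
\vol(K)\le\theta\max_{S\ \mathrm{admissible}}
MV_n(\widehat P_S,\widehat Q^{(d)}).
\end{equation}

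\emph{Step 2: a reduction.} We may discard the indices with $x_j=0$.
If $x_i+x_j\le1$ for some $i\ne j$, we may replace $\widehat P_i$ and
$\widehat P_j$ by the single body
$(x_i\widehat P_i+x_j\widehat P_j)/(x_i+x_j)$, with weight $x_i+x_j$.
This preserves (\ref{eq:fixed}) and, by multilinearity, it does not
increase the maximum in (\ref{eq:goal}). So we assume that
$x_i+x_j>1$ for all $i\ne j$, and we still write $m$ for the number of
bodies.

\emph{Step 3: application of Gurvits' inequality.} For
$z\in(\R_{>0})^m$ and $w\in(\R_{>0})^d$, let
$$h(z,w)=\vol\Big(\sum_jz_jx_j\widehat P_j+
(w_1+\dots+w_d)\,\widehat Q\Big).$$
This is a polynomial with nonnegative coefficients. By
(\ref{eq:fixed}), at the point $(1,\dots,1)$ we have $h=\vol(K)$,
$\partial\log h/\partial z_j=x_j$ and
$\partial\log h/\partial w_i=1$. Weighted AM--GM, applied to its
monomials, gives
$$h(z,w)\ge\vol(K)\prod_jz_j^{x_j}\prod_iw_i.$$
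Let $r=m-k=\sum_j(1-x_j)$ and let $\Delta_r$ be the standard simplex
in $\R^r$. Consider the $m+d=n+r$ subsets of $\R^{n+r}$ given by
$x_j\widehat P_j\times(1-x_j)\Delta_r$, $1\le j\le m$, and $d$ copies
of $\widehat Q\times\{0\}$. Their volume polynomial is
$$h(z,w)\cdot\frac1{r!}\Big(\sum_j(1-x_j)z_j\Big)^r\ge
\gamma_r\vol(K)\prod_jz_j\prod_iw_i,$$
where we used AM--GM again; the second factor is $1$ if $r=0$. Reading
off the coefficient of $\prod_jz_j\prod_iw_i$, their mixed volume is
$$\sum_{\#S=k}p_S\,MV_n(\widehat P_S,\widehat Q^{(d)}),\qquad
p_S=\prod_{j\in S}x_j\prod_{j\notin S}(1-x_j).$$
Note that $p_S=0$ unless $S$ is admissible. Let
$p=\sum_{\#S=k}p_S\le1$. By (\ref{eq:gurvits}), inequality
(\ref{eq:goal}) holds with $p\,\gamma_{n+r}/\gamma_r$ in place of
$\theta$.

\emph{Step 4: the constant.} We have $\gamma_{n+r}\le\ee^n\gamma_r$
and $\gamma_{n+r}\le\ee^{k+r}\gamma_d$. So it only remains to check
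that $p\,\ee^r/\gamma_r\le\ee$. This is clear for $r\le1$. For
$r\ge2$, by the Stirling bound, it is enough to show that
$p\le1/\sqrt r$.

Let $\nu=\sum_jx_j(1-x_j)$. If $x_j\ge1/2$ for every $j$, then
$\nu\ge r/2$. Otherwise, say $x_1<1/2$. By Step 2, $x_j>1-x_1$ for
$j\ne1$, and so
$$\nu\ge x_1(1-x_1)+(1-x_1)(r-1+x_1)=(1-x_1)(r-1+2x_1)\ge r/2.$$
The last inequality follows by concavity from its validity at $x_1=0$
and $x_1=1/2$. Now, $p$ is the coefficient of $z^k$ in
$\prod_j(1-x_j+x_jz)$, and for $|\varphi|\le\pi$,
$$|1-x_j+x_j\ee^{\mathrm i\varphi}|^2=1-2x_j(1-x_j)(1-\cos\varphi)
\le\exp\big(-4x_j(1-x_j)\varphi^2/\pi^2\big).$$
Therefore,
$$p\le\frac1{2\pi}\int_{-\infty}^{\infty}
\ee^{-2\nu\varphi^2/\pi^2}\,d\varphi=\sqrt{\frac\pi{8\nu}}
\le\frac1{\sqrt r}.$$
\end{proof}

We are ready to prove Theorem \ref{thm:torus}.

\begin{proof}
For $\eta>0$, consider the convex bodies
$P_j=\conv(\cA_j)+\eta\conv(\Delta)$, which contain the sets $\cA_j$.

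(a) The case $k=0$ is trivial. For $k\ge1$, let $K$ be given by Lemma
\ref{lem:choice} for $P_1,\dots,P_s$ and $Q=\conv(\Delta)$. Keeping
only one term in Proposition \ref{prop:bezout}, we get
$$\gamma_{n-k}D_k(\ff)\le\vol(K)\,\sigma_K(\Delta)^{n-k}\,\Sigma_k\le
\gamma_{n-k}\,\ee^{k+1}\max_{\#S=k}MV_n(P_S,\Delta^{(n-k)}).$$
The result follows by letting $\eta\to0$.

(b) Set $P_{s+1}=\dots=P_{s+n}=\conv(\Delta)$, and let $K$ be given by
Lemma \ref{lem:choice} for $P_1,\dots,P_{s+n}$ and subsets of
cardinality $n$. Every denominator in Proposition \ref{prop:bezout} is
of the form $\prod_{j\in S}\sigma_K(P_j)$ with
$S\subset\{1,\dots,s+n\}$ and $\#S=n$. Taking maxima over these sets,
$$\sum_k\gamma_{n-k}D_k(\ff)\le\vol(K)\max_S\prod_{j\in S}\sigma_K(P_j)
\le\ee^n\max_SMV_n(P_S).$$
The last maximum tends to $M(\cA)$ as $\eta\to0$.
\end{proof}

\subsection{Optimality of the exponential rate}\label{sec:optimal}

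The number $\ee$ entered the proof through Gurvits' inequality. We now
show that it cannot be lowered.

\begin{prop}\label{prop:optimal}
For every $n\ge8$ there is a system $\ff$ in $n$ variables, with
family of supports $\cA$, such that $V^*(\ff)$ is finite and nonempty,
$M(\cA)=M_n(\cA)$ and
$$D_n(\ff)\ge\exp\big(n-O(n^{2/3}\log n)\big)\,M(\cA).$$
\end{prop}

\begin{proof}
Let $g=\lfloor n^{1/3}\rfloor$ and $N=n+g-1$. Let $v_1,\dots,v_N$ be
the vectors $e_1,\dots,e_n$ together with $(1^i,2^i,\dots,n^i)$ for
$0\le i\le g-2$. Up to sign, the determinant of any $n$ of them is $1$
or a minor of a Vandermonde matrix with positive nodes. It is nonzero
by Descartes' rule of signs, and its absolute value is at most
$n^{2g^2}$.

For a positive integer $q$, let $\ff$ consist of the polynomials
$$f_T=\prod_{i\in T}(X^{v_i}-1)^q,\qquad
T\subset\{1,\dots,N\},\quad\#T=g.$$
At a common zero, at least $N-g+1=n$ of the binomials vanish, so
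$V^*(\ff)$ is finite. Every $f_T$ vanishes to order $qg$ at
$(1,\dots,1)$, and therefore $D_n(\ff)\ge(qg)^n$.

The Newton polytope of $f_T$ is $q\sum_{i\in T}[0,v_i]$. Hence the
mixed volume corresponding to $T_1,\dots,T_n$ is
$$q^n\sum_{i_1\in T_1,\dots,i_n\in T_n}|\det(v_{i_1},\dots,v_{i_n})|
\le q^n\,n^{2g^2}\,\kappa,$$
where $\kappa$ is the number of systems of distinct representatives of
$T_1,\dots,T_n$. Appending $g-1$ rows of ones to the incidence matrix
of these sets, we get an $N\times N$ matrix whose permanent is at
least $\kappa$. By Bregman's theorem (\cite{Bre73}), the permanent of
a square matrix of zeros and ones with row sums $r_i$ is at most
$\prod_i(r_i!)^{1/r_i}$. Thus
$$\kappa\le(g!)^{n/g}N^{g-1}\le(g/\ee)^n(\ee\sqrt g)^{n/g}N^{g},$$
and so $M_n(\cA)\le(qg/\ee)^n\exp(O(n^{2/3}\log n))$, uniformly in
$q$.

Finally, $M_k(\cA)$ is $q^k$ times a number independent of $q$, and
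$M_n(\cA)>0$ by Theorem \ref{thm:torus}(a). So $M(\cA)=M_n(\cA)$ when
$q$ is large.
\end{proof}

If we take this system in $k$ variables and regard it as a system in
$n\ge k$ variables, the numbers $D_k(\ff)$ and $M_k(\cA)$ do not
change. Hence the best factor in Theorem \ref{thm:torus}(a) is
$\ee^{k+o(k)}$, uniformly in $n\ge k$.

\section{Solutions in the affine space}\label{sec:affine}

\subsection{Any number of equations}\label{sec:any}

We use the decomposition of $\C^n$ into coordinate tori, as in
\cite{HJS13}. For $I\subset\{1,\dots,n\}$ and a finite set
$A\subset(\Z_{\ge0})^n$, let
$$A^I=\{a\in A\mid a_i=0\hbox{ for every }i\in I\},$$
which we also regard as a subset of $\Z^{n-\#I}$. Let
$J_I=\{j\mid\cA_j^I\ne\emptyset\}$ and $\cA^I=(\cA_j^I)_{j\in J_I}$.
Setting $X_i=0$ for $i\in I$ turns $\ff$ into a system $\ff_I$ in
$n-\#I$ variables with supports in $\cA^I$. When $\#I=n$, we put
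$M(\cA^I)=1$.

If $S\subset J_I$ and $l=n-\#I-\#S\ge0$, the monotonicity of the mixed
volume gives
$$MV_{n-\#I}\big(\cA_S^I,(\Delta^I)^{(l)}\big)=
MV_n\big(\cA_S^I,(\Delta^I)^{(l)},([0,e_i])_{i\in I}\big)\le M_S.$$
Consequently,
\begin{equation}\label{eq:restrict}
M(\cA^I)\le M(\cA).
\end{equation}

\begin{thm}\label{thm:affine}
For every family $\cA=(\cA_1,\dots,\cA_s)$ of nonempty finite subsets
of $(\Z_{\ge0})^n$, the maximum $\delta(\cA)$ of $\deg V(\ff)$ over
all systems with supports in $\cA$ satisfies
$$M(\cA)\le\delta(\cA)\le\sum_{I\subset\{1,\dots,n\}}
\ee^{n-\#I}M(\cA^I)\le(1+\ee)^nM(\cA).$$
\end{thm}

\begin{proof}
The first inequality follows from (\ref{eq:generic}), and the last one
from (\ref{eq:restrict}). Let $W$ be an irreducible component of
$V(\ff)$, and let $I$ be the set of indices $i$ such that $X_i$
vanishes on $W$. Then $W$ is an irreducible component of the zero set
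of $\ff_I$ in the corresponding coordinate subspace, and it meets the
torus of this subspace. So
$\deg V(\ff)\le\sum_I\deg V^*(\ff_I)$. The term with $\#I=n$ is at
most $1$, and Theorem \ref{thm:torus}(b) bounds the others.
\end{proof}

The following example compares this result with the bounds obtained by
reducing to a square system.

\begin{exmp}\label{ex:over}{\rm
Let $\cA$ consist of all the sets $\{0,a,b\}$, where
$a,b\in(\Z_{\ge0})^n$ have Euclidean norm at most $L$. Since
$\{0,a,b\}\subset[0,a]+[0,b]$, Hadamard's inequality gives
$M_n(\cA)\le(2L)^n$. For fixed $n$ we have $M_k(\cA)=O(L^k)$, so
$\delta(\cA)\le(2(1+\ee)L)^n$ when $L$ is large.

Suppose instead that we pick any $n$ equations, add to them generic
linear combinations of the others, and apply (\ref{eq:HJS}). For large
$L$, each new support consists of all the points of $(\Z_{\ge0})^n$ of
norm at most $L$. The resulting bound is asymptotic to
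$n!\,\omega_n(L/2)^n$, where $\omega_n$ is the volume of the unit
ball. It exceeds ours by a factor $n^{n/2-o(n)}$.}
\end{exmp}

\subsection{At most $n$ equations}\label{sec:thick}

Because of its exponential factor, Theorem \ref{thm:affine} does not
imply (\ref{eq:HJS}). We finish with a bound that does, and that is
still optimal up to a factor depending only on $n$.

Let $G(\cA)$ be the degree of the affine variety defined by a generic
system with supports in $\cA$. By \cite[Theorem 7]{HJS13},
\begin{equation}\label{eq:G}
G(\cA)=\sum_{I\in\Gamma}
MV_{n-\#I}\big(\cA^I,(\Delta^I)^{(n-\#I-\#J_I)}\big).
\end{equation}
Here $\Gamma$ consists of the sets $I$ such that
$\dim(\sum_{j\in J}\cA_j^I)\ge\#J$ for every $J\subset J_I$, and
$\#I'+\#J_{I'}\ge\#I+\#J_I$ for every $I'\subset I$.

We call a finite set $A\subset(\Z_{\ge0})^n$ \emph{thick} if, for
every $I$, the set $A^I$ is empty or contains a translate of
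$\Delta^I$. For any $A$, both $A\cup\Delta$ and $A+\Delta$ are thick
and contain $A$.

\begin{thm}\label{thm:thick}
Let $s\le n$. If $\cA_1,\dots,\cA_s$ are thick, then
$\delta(\cA)=G(\cA)$. For arbitrary supports, let $\beta(\cA)$ be the
minimum of $G(\cB)$ over the families of thick sets
$\cB_j\supset\cA_j$. Then
$$\delta(\cA)\le\beta(\cA)\le\min\big\{
MV_n(\cA_1\cup\Delta,\dots,\cA_s\cup\Delta,\Delta^{(n-s)}),\
4^n\delta(\cA)\big\}.$$
\end{thm}

\begin{proof}
Assume that the supports are thick, and let $\ff$ have supports in
$\cA$. We show that $\deg V(\ff)\le\deg V(g,f_2,\dots,f_s)$ for a
generic $g$ with support in $\cA_1$. Doing the same with each equation
in turn gives a Zariski dense set of systems of degree at least
$\deg V(\ff)$, which proves the first assertion.

Let $Y=V(f_2,\dots,f_s)$. Since $s\le n$, its irreducible components
$Y_i$ have positive dimension. Let $B\subset\C^n$ be the common zero
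set of the monomials $X^a$, $a\in\cA_1$.

A component $W$ of $V(\ff)$ contained in $B$ lies in $Y\cap V(g)$ for
every $g$. At a point of $W$ lying on no other component of $V(\ff)$,
the local dimension of $Y\cap V(g)$ is upper semicontinuous in $g$,
and it equals $\dim W$ for $g=f_1$. So $W$ is also a component of
$Y\cap V(g)$ for generic $g$.

Now let $Y_i\not\subset B$. If $h$ has support in $\cA_1$ and does not
vanish identically on $Y_i$, let $Z_i(h)$ be the closure of
$(Y_i\setminus B)\cap V(h)$. Let $d_i=\deg Z_i(g)$ for generic $g$.
Such a $g$ does not vanish identically on any component of
$Y_i\cap Y_l$, $l\ne i$, that is not contained in $B$. So the
components of all the varieties $Z_i(g)$ are distinct components of
$Y\cap V(g)$, not contained in $B$.

We have $\deg Z_i(h)\le d_i$ for every $h$ as above. To see this, cut
with a generic affine linear space $L$ of codimension $\dim Y_i-1$.
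Then $h$ has $\deg Z_i(h)$ isolated zeros outside $B$ on the curve
$Y_i\cap L$. By Hurwitz's theorem, any small perturbation of $h$ has
an isolated zero on this curve near each of them. For a generic
perturbation, there are at most $d_i$ such zeros by the B\'ezout
inequality.

We also have $\deg Y_i\le d_i$. Indeed, let $I$ index the coordinates
vanishing on $Y_i$. As $Y_i\not\subset B$, the set $\cA_1^I$ is
nonempty, so it contains some $b+\Delta^I$. Take $h=X^b\ell$, where
$\ell$ is a generic affine linear form in the variables not indexed by
$I$. Since $\dim Y_i\ge1$, we get $\deg Z_i(h)=\deg Y_i$.

A component of $V(\ff)$ not contained in $B$ is either some
$Y_i\not\subset B$ on which $f_1$ vanishes identically, or a component
of $Z_i(f_1)$ for some $Y_i\not\subset B$ on which it does not. So the
sum of the degrees of these components is at most $\sum_id_i$, and the
first assertion follows.

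For arbitrary supports, the first assertion gives
$\delta(\cA)\le\beta(\cA)$. For $\cB_j=\cA_j\cup\Delta$ we have
$\Gamma=\{\emptyset\}$, and (\ref{eq:G}) is the mixed volume in the
statement. For $\cB_j=\cA_j+\Delta$, multilinearity gives
$M(\cB)\le2^nM(\cA)$. Then, by (\ref{eq:G}) and (\ref{eq:restrict}),
$$G(\cB)\le2^nM(\cB)\le4^nM(\cA)\le4^n\delta(\cA).$$
\end{proof}

\begin{exmp}\label{ex:square}{\rm
Let $s=n$, $q\ge1$ and $\cA_j=qe_j+\Delta$, so that $f_j=X_j^q\ell_j$
with $\ell_j$ affine linear (the case $q=1$ appears in \cite{HJS13}).
These supports are thick, and a generic system has $2^n$ solutions.
Hence $\delta(\cA)=\beta(\cA)=2^n$, while $M(\cA)=1$. On the other
hand, the bound (\ref{eq:HJS}) equals $(q+1)^n$.}
\end{exmp}

\begin{rem}{\rm
If $s=n$ and every support contains the origin, then
$\cA_j\cup\Delta\subset\cA_j+\Delta$, and (\ref{eq:HJS}) is already at
most $2^nM(\cA)$. In this case our results do not lower the bound for
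the total degree; what they add is the separate estimate for each
dimension in Theorem \ref{thm:torus}(a).

Proposition \ref{prop:optimal} relies on multiplicities, and we do not
know the optimal exponential rates when these are ignored. By Examples
\ref{ex:104} and \ref{ex:square}, the best base lies between
$(13/12)^{1/4}$ and $\ee$ in the torus, and between $2$ and $1+\ee$ in
the affine space.}
\end{rem}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{AO17} N.~Anari, S.~Oveis Gharan. A generalization of
permanent inequalities and applications in counting and optimization.
Proc. STOC 2017.

\bibitem{AS23} G.~Averkov, I.~Soprunov. Pl\"ucker-type inequalities
for mixed areas and intersection numbers of curve arrangements.
Int. Math. Res. Not. (2023). arXiv:2112.13128.

\bibitem{Ber75} D.~N. Bernstein. The number of roots of a system of
equations. Funct. Anal. Appl. 9 (1975), 183--185.

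\bibitem{Bre73} L.~M. Bregman. Some properties of nonnegative matrices
and their permanents. Soviet Math. Dokl. 14 (1973), 945--949.

\bibitem{Fuj80} S.~Fujishige. Lexicographically optimal base of a
polymatroid with respect to a weight vector. Math. Oper. Res. 5
(1980), 186--196.

\bibitem{Fuj09} S.~Fujishige. Theory of principal partitions
revisited. In: Research Trends in Combinatorial Optimization,
Springer, 2009, 127--162.

\bibitem{Gur09} L.~Gurvits. A polynomial-time algorithm to approximate
the mixed volume within a simply exponential factor. Discrete Comput.
Geom. 41 (2009), 533--555.

\bibitem{Hei83} J.~Heintz. Definability and fast quantifier
elimination in algebraically closed fields. Theoret. Comput. Sci. 24
(1983), 239--277.

\bibitem{HJS13} M.~I. Herrero, G.~Jeronimo, J.~Sabia. Affine solution
sets of sparse polynomial systems. J. Symbolic Comput. 51 (2013),
34--54. arXiv:1110.3038.

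\bibitem{HJS18} M.~I. Herrero, G.~Jeronimo, J.~Sabia. On degree bounds
for the sparse Nullstellensatz. arXiv:1812.05505.

\bibitem{HJS25} M.~I. Herrero, G.~Jeronimo, J.~Sabia. Sparse systems
and algorithmic equidimensional decomposition. arXiv:2505.08097.

\bibitem{HHMWW25} D.~Huang, J.~Huh, M.~Micha{\l}ek, B.~Wang, S.~Wang.
Realizations of homology classes and projection areas. Preprint, 2025.

\bibitem{HMWX26} J.~Huh, M.~Micha{\l}ek, B.~Wang, J.~Xiao. Correlation
inequalities for volume polynomials. arXiv:2610.34562.

\bibitem{KK12} K.~Kaveh, A.~G. Khovanskii. Newton--Okounkov bodies,
semigroups of integral points, graded algebras and intersection
theory. Ann. of Math. 176 (2012), 925--978.

\bibitem{KPS01} T.~Krick, L.~M. Pardo, M.~Sombra. Sharp estimates for
the arithmetic Nullstellensatz. Duke Math. J. 109 (2001), 521--598.

\bibitem{Kus76} A.~G. Kushnirenko. Newton polytopes and the B\'ezout
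theorem. Funct. Anal. Appl. 10 (1976), 233--235.

\bibitem{LM09} R.~Lazarsfeld, M.~Musta\c{t}\u{a}. Convex bodies
associated to linear series. Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009),
783--835.

\bibitem{Mat86} H.~Matsumura. Commutative Ring Theory. Cambridge
University Press, 1986.

\bibitem{McM77} P.~McMullen. Valuations and Euler-type relations on
certain classes of convex polytopes. Proc. London Math. Soc. 35
(1977), 113--135.

\bibitem{NS16} A.~Nikolov, M.~Singh. Maximizing determinants under
partition constraints. Proc. STOC 2016.

\bibitem{Xiao19} J.~Xiao. B\'ezout type inequality in convex geometry.
arXiv:1704.00883.

\end{thebibliography}

\end{document}
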